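\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\Fb}{\overline{F}}

\title{The Pairing-Hamiltonian property in paths of cubes\\ and in sparse subgraphs of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pairing of a graph $G$ is a partition of its vertex set into pairs, which
need not be edges. The graph is Pairing-Hamiltonian, or PH, if every pairing
forms a Hamiltonian cycle together with some perfect matching of $G$. In 2015,
Alahmadi, Aldred, Alkenani, Hijazi, Sol\'e and Thomassen proved that the product
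$P_q\sq Q_d$ of a path and a hypercube is PH for $d\geq5$, and left the cases
$d=3,4$ open.

We settle both cases: for $q\geq3$, the graph $P_q\sq Q_d$ is PH if and only if
$d\geq3$. It follows that $Q_d$ has a $k$-regular spanning PH subgraph whenever
$5\leq k\leq d$. The same authors proved this for $k\geq7$ and asked about
$k=4,5,6$; only $k=4$ now remains open. It also follows that every traceable
graph becomes PH after taking the prism three times, and three is best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}
In 1993, Ruskey and Savage \cite{RS} asked whether each matching of the
hypercube $Q_d$ lies in a Hamiltonian cycle. Kreweras \cite{Kreweras}
conjectured a positive answer for perfect matchings, and Fink \cite{Fink}
obtained one by allowing the matching to contain non-edges of the cube.

The resulting property makes sense for any simple graph $G$ of even order at
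least four. A \emph{pairing} of $G$ is a partition $M$ of $V(G)$ into pairs,
regarded as edges of the complete graph on $V(G)$. A \emph{completion} of $M$
is a perfect matching $N$ of $G$ such that $M\cup N$ is a single cycle through
all the vertices. Following Alahmadi et al.\ \cite{Alahmadi}, we say that $G$
has the \emph{Pairing-Hamiltonian property}, or is \emph{PH}, if each of its
pairings has a completion.

\begin{theorem}[Fink \cite{Fink}, 2007]\label{thm:fink}
For every $d\geq2$, the graph $Q_d$ is PH.
\end{theorem}

We write $G\sq H$ for the Cartesian product, and $P_q$ and $C_q$ for the path
and the cycle on $q$ vertices. The \emph{prism} over $G$ is $G\sq K_2$, so that
taking the prism $d$ times gives $G\sq Q_d$. A graph is \emph{traceable} if it
has a Hamiltonian path. When two matchings share a pair, we count that pair as
a cycle of length two in their union. Adding edges to a PH graph clearly leaves
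it PH.

Alahmadi et al.\ showed that most edges of a large cube are not needed in
Theorem~\ref{thm:fink}.

\begin{theorem}[Alahmadi et al.\ \cite{Alahmadi}, 2015]\label{thm:old}
The graph $P_q\sq Q_d$ is PH for all $q\geq1$ and $d\geq5$. The cube $Q_d$ has
a $k$-regular spanning PH subgraph whenever $7\leq k\leq d$.
\end{theorem}

They also proved that $K_4$, $K_{3,3}$ and $Q_3$ are the only cubic PH graphs,
and they asked whether the first statement of Theorem~\ref{thm:old} holds for
$d=3,4$ and the second for $k=4,5,6$. Gauci and Zerafa \cite{GZ} showed that
the first statement fails for $d=2$. Abreu et al.\ \cite{AMRZ} recorded the
cases $d=3,4$ as still open in 2025, and observed that a positive answer would
improve their bounds on the number of prisms needed to make a graph PH. More
recently, Romaniello \cite{Romaniello} proved that a Cartesian product of two
PH graphs is PH. That theorem does not decide these cases, since a path is not
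PH.

Our main result, Theorem~\ref{thm:main}, states that $P_q\sq Q_3$ is PH for
every $q$. This solves the first problem completely
(Corollary~\ref{cor:paths}) and the second for $k=5,6$
(Theorem~\ref{thm:regular}). We do not settle $k=4$.

We start from the method of \cite{Romaniello}: one partitions the graph into PH
blocks chosen to suit the pairing, after which only connectivity has to be
checked. The underlying compression of paths is due to Fink \cite{Fink}, and
earlier forms of the gluing lemma were given by Gregor \cite{Gregor} and
Fon-Der-Flaass \cite{FDF}. We use the method twice. Large blocks reduce the
problem to pairings that stay inside the copies of $Q_3$. Blocks of order two
and four then eliminate most of the pairings that do not respect the
bipartition of $Q_3$.

For the remaining pairings we go through the copies of $Q_3$ in order and
record the possible ends of the partial solutions, as in the usual dynamic
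programming across small cuts. Extensions of pairings to a Hamiltonian path with
prescribed ends were studied for a single cube of dimension at least five in
\cite{GNS,FM}. In dimension three, we have to keep track of covers by two
paths as well. The new ingredient is an invariant for these covers which
survives the addition of any paired copy of $Q_3$. It is verified by hand, with
one case for each conjugacy class of $S_4$ and one further case.

Section~\ref{sec:prelim} contains the reductions and the invariant. The main
theorem and its consequences are derived in Section~\ref{sec:main}, and
Section~\ref{sec:concluding} discusses what remains open.

\section{Preparatory lemmas}\label{sec:prelim}
The first tool is the composition lemma of \cite[Section~2]{Romaniello}. We
also allow single edges as blocks, and therefore recall the argument.

\begin{lemma}\label{lem:blocks}
Let $X$ be a disjoint union of graphs, called blocks, each of which is $K_2$ or
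PH, and suppose that $|V(X)|\geq4$. If $M$ is a pairing of $X$ such that
$(V(X),M\cup E(X))$ is connected, then $M$ has a completion in $X$.
\end{lemma}
\begin{proof}
Take a perfect matching $N$ of $X$ for which $M\cup N$ has as few cycles as
possible. A block $K_2$ lies on one cycle. If $Y$ is a PH block, then removing
the edges of $N$ in $Y$ breaks the cycles that meet $Y$ into paths whose ends
form a pairing of $Y$. Inserting a completion of this pairing joins all these
paths into one cycle and affects no other cycle. By minimality, $Y$ lies on
one cycle of $M\cup N$. Thus the ends of every edge in $M\cup E(X)$ are on the
same cycle, and connectivity shows that there is only one cycle.
\end{proof}

We represent $Q_3$ by \emph{black} vertices $b_1,\ldots,b_4$ and \emph{white}
vertices $w_1,\ldots,w_4$, where $b_i$ and $w_j$ are adjacent if and only if
$i\neq j$. Thus $b_i$ and $w_i$ are antipodal. A set of vertices is
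\emph{balanced} if it has equally many vertices of each colour. A pairing of
$Q_3$ has as many black--black pairs as white--white pairs, and we call this
number its \emph{defect}. It is $0$, $1$ or $2$.

The copies $L_1,\ldots,L_q$ of $Q_3$ in $P_q\sq Q_3$ are its \emph{layers}.
They all carry the labels above, and an edge joining equally labelled vertices
of consecutive layers is a \emph{rung}. A pairing $M$ of $P_q\sq Q_3$ is
\emph{layered} if each pair lies within a layer. In this case $M_t$ denotes the
pairing induced on $L_t$.

\begin{lemma}\label{lem:defect}
Let $M$ be a layered pairing of $P_q\sq Q_3$. In each layer where $M$ has
defect one, replace the black pair $bb'$ and the white pair $ww'$ by $bw$ and
$b'w'$, and call the resulting pairing $M'$. If $M'$ has a completion, then so
does $M$.
\end{lemma}
\begin{proof}
Let $N'$ be a completion of $M'$. For $1\leq t<q$, let $S_t\subseteq V(Q_3)$
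be the set of labels of the rungs of $N'$ between $L_t$ and $L_{t+1}$, and put
$S_0=S_q=\varnothing$. The sets $S_{t-1}$ and $S_t$ are disjoint, and their
union is balanced because the rest of $L_t$ is matched inside $L_t$. By
induction, each $S_t$ is balanced. For $s\geq2$, the graph $K_{s,s}$ minus a
matching has a perfect matching. Hence $Q_3[S_t]$ has a perfect matching
$\theta_t$, unless $S_t$ is an antipodal pair.

Whenever $\theta_t$ exists, take as a block, for each $xy\in\theta_t$, the
$4$-cycle on the copies of $x$ and $y$ in $L_t$ and $L_{t+1}$. Take every edge
of $N'$ outside these $4$-cycles as a block $K_2$. The blocks partition the
vertex set, and each edge of $N'$ lies in a block. Since $C_4=Q_2$ is PH, by
Lemma~\ref{lem:blocks} it suffices to show that the graph $H$ formed by $M$ and
the blocks is connected. Let $C$ be the vertex set of a component of $H$.

Suppose that $S_t$ is an antipodal pair. As $M$ is layered, $C$ has an even
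number of vertices in $L_1\cup\cdots\cup L_t$. The only blocks with an odd
number of vertices in this set are the two rungs labelled by $S_t$, so $C$
contains both of them or neither.

It follows that, for every $t$, the set $C\cap L_t$ is a disjoint union of edges
of $Q_3$ and antipodal pairs, and hence is balanced. It is also a union of pairs
of $M_t$. If $M_t$ has defect one, then $C$ therefore contains $bb'$ if and
only if it contains $ww'$. Consequently, no edge of $M'\cup N'$ leaves $C$.
Since $M'\cup N'$ is Hamiltonian, $H$ is connected.
\end{proof}

We next introduce a notation for working in one layer. The pair $b_iw_j$ is
written $ij$ and viewed as an \emph{arc} on $\{1,2,3,4\}$. It is a \emph{loop}
if $i=j$ and is \emph{proper} otherwise, so the proper arcs are the edges of
$Q_3$. Arcs are called \emph{disjoint} if the corresponding pairs are disjoint.
Pairings of defect zero are permutations, written in cycle notation; for
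instance,
\[
 (132)=\{13,32,21,44\}.
\]
\emph{Relabelling} means applying one permutation of $\{1,2,3,4\}$ to the
indices of both colours. This is an automorphism of $Q_3$.

The three involutions without fixed points will be called \emph{directions},
and the six cyclic permutations of length four \emph{quadrangles}. For distinct
$a,b,c$, the set $\{ab,bc\}$ is a \emph{$2$-path} and $\{ab,bc,ca\}$ is a
\emph{triangle}. The \emph{axis} of a quadrangle $\nu$ is the direction
$\nu^2$. Throughout, we put
\[
 F=(1234),\qquad \Fb=(1432),\qquad D=(13)(24),\qquad K=(14)(23).
\]
The following facts will be used without comment. Each proper arc lies in one
direction and in two quadrangles. Each triangle has one arc in each direction.
A quadrangle has two arcs in each of the directions other than its axis. The
quadrangles with axis $D$ are $F$ and $\Fb$; in each of the other four, two
arcs of $D$ alternate with one arc of $F$ and one arc of $\Fb$.

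\begin{definition}\label{def:trace}
Let $M$ be a layered pairing and let $1\leq t\leq q$. A set $\rho$ of one or
two disjoint arcs is a \emph{trace at level $t$} if the subgraph induced by
$L_1\cup\cdots\cup L_t$ has a matching $N$ with the following properties:
\begin{itemize}
\item $N$ covers all the vertices of this subgraph except the ends of the arcs
of $\rho$ in $L_t$;
\item $M_1\cup\cdots\cup M_t\cup N$ consists of exactly $|\rho|$ paths, and the
pairs of ends of these paths are the arcs of $\rho$.
\end{itemize}
The family of traces at level $t$ is denoted by $\Sigma_t$. By convention,
$\Sigma_0$ consists of the twelve proper arcs.
\end{definition}

We identify a trace with one arc with that arc. For a family $\Sigma$ and a
permutation $\nu$, the notation $\nu\subseteq\Sigma$ means that each of the
four arcs of $\nu$ belongs to $\Sigma$. A set $\theta$ of disjoint arcs is
\emph{available} for $\Sigma$ if it includes some $\rho\in\Sigma$ such that
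$\theta\setminus\rho$ has no loops. A permutation $\nu$ is \emph{compatible}
with a pairing $\pi$ of $Q_3$ if $\pi\cup\nu$ is a cycle of length eight.

\begin{lemma}\label{lem:transfer}
Let $0\leq t<q$, and let $\nu$ be compatible with $M_{t+1}$.
\begin{enumerate}
\item[\textup{(R1)}] If $g\in\nu$ and $\nu\setminus\{g\}$ is available for
$\Sigma_t$, then $g\in\Sigma_{t+1}$.
\item[\textup{(R2)}] If $M_{t+1}$ has defect zero, $\eta=\{ij,kl\}$ consists of
two arcs of $\nu$, and $\nu\setminus\eta$ is available for $\Sigma_t$, then
$\{il,kj\}\in\Sigma_{t+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (R1), put $\eta=\{g\}$. If $t=0$, then $\nu\setminus\eta$ has no loops, and
we take its arcs as the matching in $L_1$. If $t\geq1$, choose a trace
$\rho\subseteq\nu\setminus\eta$ that witnesses availability, and a matching
$N$ for $\rho$. Add to $N$ the rungs to $L_{t+1}$ at the ends of the arcs of
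$\rho$, and the arcs of $\nu\setminus(\eta\cup\rho)$ as edges of $L_{t+1}$.

In either case, the union with $M_1\cup\cdots\cup M_{t+1}$ is a subdivision of
the cycle $M_{t+1}\cup\nu$ with $\eta$ deleted. This proves (R1). In (R2) there
are two paths, each starting and ending with an edge of $M_{t+1}$. The colours
alternate along $M_{t+1}\cup\nu$, so each path has one black and one white end.
No path joins $b_i$ to $w_j$, since with $ij$ it would form a shorter cycle.
Hence the pairs of ends are $il$ and $kj$.
\end{proof}

A family $\Sigma$ \emph{opens} a direction or quadrangle $\nu$ if
$\nu\setminus\{g\}$ is available for every $g\in\nu$. This holds, for example,
when $\Sigma$ contains two arcs of $\nu$. By (R1), if $\Sigma_t$ opens $\nu$
and $\nu$ is compatible with $M_{t+1}$, then $\nu\subseteq\Sigma_{t+1}$. We can
now state the invariant.

\begin{definition}\label{def:good}
A family $\Sigma$ is \emph{good} if, after some relabelling, it is of one of the
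following types.
\begin{description}
\item[Type 1.] $\Sigma$ contains every proper arc other than $12$ and $21$.
\item[Type 2.] $\Sigma$ contains every proper arc other than $12,23,31$, and
the sets $\{12,33\}$, $\{23,11\}$ and $\{31,22\}$ are available.
\item[Type 3.] $\Sigma$ contains $11$, $22$ and the arcs of $K$, and it opens
all directions and all quadrangles. We call $K$ its \emph{distinguished
direction}. Note that $K$ does not interchange the vertices of the two loops.
\item[Type 4.] $\Sigma$ contains the arcs of $F$ and $\Fb$, and for each
$\nu\in\{F,\Fb\}$ and each $g\in\nu$ there is a $2$-path
$\{ab,bc\}\subseteq\nu\setminus\{g\}$ with $\{ac,bb\}\in\Sigma$. We call $D$
its \emph{axis}.
\item[Type 5.] $\Sigma$ contains a proper arc and at least three loops, and:
\begin{enumerate}
\item[(i)] if it contains only three loops, it opens all directions;
\item[(ii)] it opens all quadrangles with at most one exception $\nu$, and for
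this exception $\{ab,mm\}$ is available whenever $ab\in\nu$ and
$m\notin\{a,b\}$;
\item[(iii)] all triangles are available with at most one exception
$\{ab,bc,ca\}$, and for this exception $aa,bb,cc\in\Sigma$.
\end{enumerate}
\end{description}
\end{definition}

Every good family contains a proper arc, and $\Sigma_0$ is of type 1. The next
lemma lists further properties shared by the types.

\begin{lemma}\label{lem:common}
Let $\Sigma$ be good.
\begin{enumerate}
\item[\textup{(a)}] In types 1, 2 and 4, it contains two arcs of every
quadrangle. Hence in types 1--4 it opens all quadrangles.
\item[\textup{(b)}] It opens any given direction, unless it is of type 4 with
that direction as its axis, or of type 5 with four loops.
\item[\textup{(c)}] At most one triangle $\{ab,bc,ca\}$ is unavailable. If
there is one, then $\Sigma$ is of type 2 or 5, and $\{ab,cc\}$, $\{bc,aa\}$,
$\{ca,bb\}$ are available.
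\item[\textup{(d)}] For every $2$-path $\{ab,bc\}$, at least one of
$\{ab,bc\}$, $\{ab,cc\}$, $\{aa,bc\}$ is available.
\end{enumerate}
\end{lemma}
\begin{proof}
A quadrangle contains at most one of $12,21$, at most two of $12,23,31$, and at
most two arcs of $D$. This gives (a). A direction contains at most two of
$12,21$ and exactly one of $12,23,31$, which together with the definitions
gives (b). In types 1, 3 and 4 the family contains a whole direction, so all
triangles are available. In types 2 and 5, part (c) is immediate from the
definition.

For (d), we may assume that $ab,bc\notin\Sigma$. This is impossible in types 1
and 4. In type 2 the $2$-path lies in $\{12,23,31\}$, so $\{ab,cc\}$ is
available. In type 3 neither $ab$ nor $bc$ is in $K$, so $ca\in K$ and one of
$a,c$ belongs to $\{1,2\}$. Thus $aa\in\Sigma$ or $cc\in\Sigma$. The same
conclusion holds in type 5, where there are at least three loops.
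\end{proof}

The following lemma is the main step of the paper.

\begin{lemma}\label{lem:invariant}
If $\Sigma_t$ is good and $M_{t+1}$ has defect zero or two, then
$\Sigma_{t+1}$ is good.
\end{lemma}
\begin{proof}
Write $\Sigma=\Sigma_t$, $\Sigma'=\Sigma_{t+1}$ and $\pi=M_{t+1}$. Availability
refers to $\Sigma$ unless $\Sigma'$ is mentioned. If $\pi$ has defect zero,
then $\nu$ is compatible with $\pi$ precisely when $\nu^{-1}\pi$ is a
quadrangle. After relabelling, $\pi$ is one of the permutations in the
following table; $\Sigma$ may then be any relabelled copy of one of the five
types.
\[
\begin{array}{c|l}
\pi & \text{permutations compatible with }\pi\\ \hline
\mathrm{id} & \text{the six quadrangles}\\
(12) & D,\ K,\ (234),\ (243),\ (134),\ (143)\\
(123) & (1324),\ (1342),\ (1432),\ (14),\ (24),\ (34)\\
D & F,\ \Fb,\ (12),\ (23),\ (34),\ (14)\\
F & \mathrm{id},\ D,\ (243),\ (143),\ (142),\ (132)
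\end{array}
\]
We shall twice use this observation.
\begin{quote}
$(\ast)$ If $\pi$ has defect zero and $\Sigma$ contains three arcs of a
direction compatible with $\pi$, then $\Sigma'$ contains that direction and
opens all three directions.
\end{quote}
Indeed, suppose the direction is $K$. Then $K\subseteq\Sigma'$ by (R1). Applying
(R2) with $\nu=K$ and $\eta=\{14,23\}$, $\{41,32\}$, $\{14,32\}$, $\{41,23\}$
gives the traces $\{13,24\}$, $\{42,31\}$, $\{12,34\}$, $\{43,21\}$, and these
open the other two directions.

\medskip\noindent\textbf{Case 1: $\pi$ has defect two.}
Fix a proper arc $g=ab$, and let $c,d$ be the other two indices. A permutation
$\nu\ni g$ is incompatible with $\pi$ exactly when it matches the
$\pi$-partner of $b_a$ to the $\pi$-partner of $w_b$. Two permutations have
this property, and they differ by a transposition. So among the permutations
containing $g$, only one even and one odd permutation are incompatible.

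In types 1--4, the set $\nu\setminus\{g\}$ is available for both of the odd
permutations $(abcd)$ and $(abdc)$. In type 5 it is available for at least two
of the even permutations $(abc)$, $(abd)$ and $(ab)(cd)$. To see this, note
that the first requires only $dd\in\Sigma$ and the second only $cc\in\Sigma$;
at most one of these loops is missing, and in that event (i) supplies the
third. Thus (R1) gives $g\in\Sigma'$, and $\Sigma'$ is of type 1.

\medskip\noindent\textbf{Case 2: $\pi=\mathrm{id}$.}
Each proper arc lies in two quadrangles, and $\Sigma$ opens at least one of
them. Hence $\Sigma'$ is of type 1.

\medskip\noindent\textbf{Case 3: $\pi=(12)$.}
If $11\in\Sigma$, then (R1) with $(234)$ and $(243)$ puts all six proper arcs
on $\{2,3,4\}$ in $\Sigma'$. Likewise, $22\in\Sigma$ gives all six proper arcs
on $\{1,3,4\}$. So $\Sigma'$ is of type 1 if $\Sigma$ contains both loops, and
also if it contains one of them and opens $D$ and $K$. This deals with type 5,
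and with type 3 when the distinguished direction is $(12)(34)$.

Otherwise $\Sigma$ is of one of the types 1--4 and contains three arcs of $D$ or
of $K$. Interchanging $3$ and $4$ if necessary, assume the latter. We show that
$\Sigma'$ is of type 3. By $(\ast)$, it contains $K$ and opens all directions.
Since $\Sigma$ contains one of $23,32$ and one of $14,41$, rule (R1) gives
$11,22\in\Sigma'$. Each quadrangle with axis other than $K$ has two arcs in
$K$, so it remains to open $(1342)$ and $(1243)$.

If $\Sigma$ opens $D$, then $D\subseteq\Sigma'$, and each of these two
quadrangles has two arcs in $D$. If not, Lemma~\ref{lem:common}(b) shows that
$\Sigma$ is of type 4 with axis $D$. Taking $g=34$ in the definition of this
type, we find that $\{42,11\}$ or $\{13,22\}$ belongs to $\Sigma$. Rule (R1)
with $(234)$ or $(134)$, respectively, gives $34\in\Sigma'$. Moreover
$34\in\Sigma$, so (R2) with $\nu=(234)$ and $\eta=\{11,23\}$ gives
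$\{13,21\}\in\Sigma'$. These two traces open $(1342)=\{13,34,42,21\}$. The
relabelling $(12)(34)$ preserves $\pi$ and $\{F,\Fb\}$, so the same argument
opens $(1243)$.

\medskip\noindent\textbf{Case 4: $\pi=(123)$.}
The relabelling $(123)$ fixes $\pi$ and cyclically permutes the three compatible
quadrangles.

Suppose first that $\Sigma$ opens all three. Their union consists of the nine
proper arcs other than $12,23,31$, so these arcs lie in $\Sigma'$. Apply
Lemma~\ref{lem:common}(d) to $\{24,41\}$. If $\{24,41\}$ is available, then
(R2) with $\nu=(1324)$ and $\eta=\{13,32\}$ gives $\{12,33\}\in\Sigma'$. If
$\{24,11\}$ or $\{22,41\}$ is available, then (R1) with $(24)$ or $(14)$,
respectively, gives $33\in\Sigma'$. In all cases $\{12,33\}$ is available for
$\Sigma'$. By symmetry so are $\{23,11\}$ and $\{31,22\}$, and $\Sigma'$ is of
type 2.

Otherwise $\Sigma$ is of type 5, and we may assume that its exceptional
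quadrangle is $(1432)$. From $(1324)$ and $(1342)$ we obtain
\begin{equation}\label{eq:seven}
 13,\ 32,\ 24,\ 41,\ 34,\ 42,\ 21\in\Sigma'.
\end{equation}
At least two of $11,22,33$ are in $\Sigma$, so (R1) with the three compatible
transpositions puts all three in $\Sigma'$. By (ii), the sets $\{14,22\}$ and
$\{43,22\}$ are available. Apply (R2) with $\nu=(14)$, $\eta=\{41,33\}$, and
with $\nu=(34)$, $\eta=\{34,11\}$, to obtain
\begin{equation}\label{eq:two}
 \{43,31\},\ \{31,14\}\in\Sigma'.
\end{equation}
The list \eqref{eq:seven} contains at least two arcs of each direction and of
each of $(1324)$, $(1342)$, $(1432)$, $(1234)$. The quadrangle $(1243)$ is
opened by $24$ and $\{43,31\}$, and $(1423)$ is opened by $42$ and
$\{31,14\}$. Finally, the only triangles with no arc in \eqref{eq:seven} are
$\{14,43,31\}$, which is available for $\Sigma'$ by \eqref{eq:two}, and
$\{12,23,31\}$, whose three loops are in $\Sigma'$. Hence $\Sigma'$ is of
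type 5.

\medskip\noindent\textbf{Case 5: $\pi=D$.}
Suppose first that $\Sigma$ contains two arcs of $F$ and two arcs of $\Fb$.
Then $F,\Fb\subseteq\Sigma'$. Let $\nu\in\{F,\Fb\}$ and $g\in\nu$. The two
$2$-paths of $\nu$ through $g$ cover three arcs of $\nu$, so one of them is
available. Its complement in $\nu$ is a $2$-path $\eta=\{ab,bc\}$ avoiding $g$,
and (R2) gives $\{ac,bb\}\in\Sigma'$. Thus $\Sigma'$ is of type 4. This deals
with types 1, 2 and 4, and with type 3 when the distinguished direction is
not $D$.

In the remaining cases $\Sigma$ contains a loop at an odd index and a loop at
an even index. By (R1) with the compatible transpositions, a loop at $m$ in
$\Sigma$ gives the loops at $m-1$ and $m+1$, modulo $4$, in $\Sigma'$. So
$\Sigma'$ has all four loops. To show that it is of type 5, it is enough to
find a proper arc, five opened quadrangles and seven available triangles. If
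$\Sigma$ is of type 3, then $F,\Fb\subseteq\Sigma'$, which gives all of this.

Let $\Sigma$ be of type 5. It opens $F$ or $\Fb$, so by symmetry we may assume
that $\Fb\subseteq\Sigma'$. If $44\in\Sigma$, apply (R2) with $\nu=(12)$ and
$\eta=\{12,33\},\{21,33\}$, and with $\nu=(23)$ and
$\eta=\{23,11\},\{32,11\}$. This gives
\[
 \{13,32\},\ \{23,31\},\ \{21,13\},\ \{31,12\}\in\Sigma'.
\]
Rotating the indices, we see that whenever $mm\in\Sigma$, the family $\Sigma'$
contains every $2$-path that avoids the index $m$ and has an arc in $D$.

Now let $\nu=(abcd)$ have axis other than $D$, and consider its arc $ab$. Both
$\{bc,cd\}$ and $\{cd,da\}$ have an arc in $D$. The first avoids $a$, the
second avoids $b$, and one of $aa,bb$ is in $\Sigma$. So
$\nu\setminus\{ab\}$ is available for $\Sigma'$. Thus $\Sigma'$ opens these
four quadrangles as well as $\Fb$. If $mm\in\Sigma$, both triangles avoiding
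$m$ are available for $\Sigma'$. There is at most one other index $m$, and one
of the two triangles avoiding it has arcs in $\Fb$. Hence $\Sigma'$ is of
type 5.

\medskip\noindent\textbf{Case 6: $\pi=F$.}
We show that $\Sigma'$ is of type 5, with $F$ as the only possible exception in
(ii). Rotation of the indices fixes $\pi$ and cyclically permutes the compatible
permutations
\begin{align*}
 \Delta_1&=\{24,43,32,11\}, & \Delta_2&=\{14,43,31,22\},\\
 \Delta_3&=\{14,42,21,33\}, & \Delta_4&=\{13,32,21,44\}.
\end{align*}
Each arc of $D$ lies in one of them, and each arc of $\Fb$ lies in two.

By (R1), we have $mm\in\Sigma'$ whenever the triangle in $\Delta_m$ is
available. So $\Sigma'$ has at least three loops, by
Lemma~\ref{lem:common}(c). Suppose that one is missing, say $44$. The same
lemma shows that $\{32,11\}$ and $\{21,33\}$ are available. Rule (R2) with
$\nu=\Delta_1$, $\eta=\{24,43\}$, and with $\nu=\Delta_3$, $\eta=\{14,42\}$,
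gives $\{23,44\},\{12,44\}\in\Sigma'$. Thus, whether or not a loop is missing,
$\{ab,mm\}$ is available for $\Sigma'$ for all $ab\in F$ and
$m\notin\{a,b\}$, as (ii) requires.

Next we show that $\Sigma'$ opens $\Fb$. If $mm\in\Sigma$, then (R1) puts the
three proper arcs of $\Delta_m$ in $\Sigma'$, and two of them are in $\Fb$. If
$\Sigma$ has no loop, then it contains two arcs of $\Fb$ by
Lemma~\ref{lem:common}(a). Rule (R2) with $\nu=\Delta_4$ and $\eta=\{13,44\}$
shows that $\{14,43\}\in\Sigma'$ whenever $\{32,21\}$ is available. By
rotation, the complement in $\Fb$ of any available $2$-path of $\Fb$ is in
$\Sigma'$. As in Case 5, each arc of $\Fb$ lies in an available $2$-path of
$\Fb$, so $\Sigma'$ opens $\Fb$.

Suppose that $\Sigma$ opens $D$ or contains all four loops. Then
$D\subseteq\Sigma'$ by (R1). Hence $\Sigma'$ contains a proper arc, opens the
four quadrangles with axis other than $D$, and makes every triangle available.
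Only (i) remains. If $\Sigma'$ has just three loops, then $\Sigma$ is of type 2
or 5. In type 2 it contains three arcs of $D$, and $(\ast)$ applies. In type 5
its three loops give $\Fb\subseteq\Sigma'$, so $\Sigma'$ has at least two arcs
of each direction.

By Lemma~\ref{lem:common}(b), the only other possibility is that $\Sigma$ is of
type 4 with axis $D$. Then all triangles are available, so $\Sigma'$ has four
loops. Let $g\in\Fb$. After a rotation, the $2$-path supplied for $g$ by the
definition of type 4 is $\{32,21\}$. Hence $g\in\{14,43\}$ and
$\{31,22\}\in\Sigma$, and (R1) with $\Delta_2$ gives $g\in\Sigma'$. Thus
$\Fb\subseteq\Sigma'$. Since $21,32\in\Sigma$, rule (R2) with $\nu=\Delta_4$
and $\eta=\{32,44\},\{21,44\}$ gives $\{34,42\},\{24,41\}\in\Sigma'$. By
rotation, $\Sigma'$ contains all eight $2$-paths formed by an arc of $F$ and an
arc of $D$. A quadrangle with axis other than $D$ contains an arc of $\Fb$ and
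a $2$-path of this kind, so $\Sigma'$ opens it. Every triangle contains an arc
of $\Fb$ or a $2$-path of this kind, so it is available for $\Sigma'$. Hence
$\Sigma'$ is of type 5.
\end{proof}

To pass to other dimensions, and to see that our bounds are sharp, we need two
published results.

\begin{theorem}[Abreu et al.\ {\cite[Theorem~2.1]{AMRZ}}]\label{thm:prism}
The prism over a PH graph is PH.
\end{theorem}

\begin{theorem}[Gauci and Zerafa {\cite[Section~2]{GZ}}]\label{thm:GZ}
Let $p,q\geq3$. Then $C_p\sq P_q$ is not PH, and $C_p\sq C_q$ is PH only if
$p=q=4$.
\end{theorem}

\section{Paths of cubes and regular spanning subgraphs}\label{sec:main}
We now combine the two reductions with the invariant.

\begin{theorem}\label{thm:main}
For every $q\geq1$, the graph $P_q\sq Q_3$ has the PH-property.
\end{theorem}
\begin{proof}
We use induction on $q$, the case $q=1$ being part of Theorem~\ref{thm:fink}.
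Let $M$ be a pairing of $P_q\sq Q_3$, where $q\geq2$.

If $M$ is not layered, then for some $t<q$ a pair of $M$ joins
$L_1\cup\cdots\cup L_t$ to $L_{t+1}\cup\cdots\cup L_q$. These sets induce
$P_t\sq Q_3$ and $P_{q-t}\sq Q_3$, which are connected and, by induction, PH.
Lemma~\ref{lem:blocks}, applied to these two blocks, gives a completion.

So let $M$ be layered. By Lemma~\ref{lem:defect}, we may assume that every
$M_t$ has defect zero or two. Since $\Sigma_0$ is good, repeated use of
Lemma~\ref{lem:invariant} shows that $\Sigma_q$ is good. In particular,
$\Sigma_q$ contains a proper arc $ij$. There is thus a matching $N$ for which
$M\cup N$ is a Hamiltonian path whose ends are the vertices $b_i$ and $w_j$ of
$L_q$, these being the only vertices that $N$ misses. As $i\neq j$, they are
adjacent, and $N\cup\{b_iw_j\}$ is a completion of $M$.
\end{proof}

This yields the full answer to the first problem of Alahmadi et al.

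\begin{corollary}\label{cor:paths}
For $q\geq3$, the graph $P_q\sq Q_d$ is PH if and only if $d\geq3$.
\end{corollary}
\begin{proof}
For $d\geq3$, combine Theorems~\ref{thm:main} and~\ref{thm:prism}. If
$P_q\sq Q_d$ were PH for some $d\leq2$, then $P_q\sq Q_2=P_q\sq C_4$ would be
PH by Theorem~\ref{thm:prism}, contrary to Theorem~\ref{thm:GZ}.
\end{proof}

We turn to their second problem.

\begin{theorem}\label{thm:regular}
For all integers $k$ and $d$ with $5\leq k\leq d$, the hypercube $Q_d$ has a
$k$-regular spanning subgraph with the PH-property.
\end{theorem}
\begin{proof}
Since $d-3\geq2$, the cube $Q_{d-3}$ has a Hamiltonian cycle $C$. The graph
$G=C\sq Q_3$ is a $5$-regular spanning subgraph of $Q_{d-3}\sq Q_3=Q_d$. It
contains $P_{2^{d-3}}\sq Q_3$ as a spanning subgraph, so it is PH by
Theorem~\ref{thm:main}. The edges of $Q_d$ outside $G$ form a $(d-5)$-regular
bipartite graph, which splits into perfect matchings by K\H{o}nig's theorem.
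Adding $k-5$ of them to $G$ gives the required subgraph.
\end{proof}

For a connected graph $G$, Abreu et al.\ \cite{AMRZ} let $\mathfrak p(G)$ be
the least $d$ such that $G\sq Q_d$ is PH, and proposed determining it for
particular classes of graphs. They proved that $\mathfrak p(G)\leq5$ for
traceable graphs and that $\mathfrak p(G)\leq\mathrm{ml}(G)+3$ in general,
where $\mathrm{ml}(G)$ is the least number of leaves in a spanning tree of $G$.
Both bounds can be lowered by two, and the first then becomes sharp.

\begin{corollary}\label{cor:prisms}
Let $G$ be a connected graph with at least two vertices.
\begin{enumerate}
\item[\textup{(a)}] If $G$ is traceable, then $\mathfrak p(G)\leq3$. Equality
holds for $P_q$ with $q\geq3$, and for $C_q$ with $q\geq3$ and $q\neq4$.
\item[\textup{(b)}] In general, $\mathfrak p(G)\leq\mathrm{ml}(G)+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $G$ is traceable and has order $q$, then $P_q\sq Q_3$ is a spanning subgraph
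of $G\sq Q_3$, and Theorem~\ref{thm:main} applies. For the paths and cycles in
(a), the graph $G\sq Q_2$ is not PH by Theorem~\ref{thm:GZ}, so
Theorem~\ref{thm:prism} gives $\mathfrak p(G)\geq3$. Finally,
$G\sq Q_{\mathrm{ml}(G)-2}$ is traceable by \cite[Section~3]{AMRZ}, and (b)
follows by applying (a) to this graph.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
By Theorem~\ref{thm:regular} and the classification of cubic PH graphs in
\cite{Alahmadi}, the least degree of a regular spanning PH subgraph of $Q_d$ is
four or five for every $d\geq5$. We have not been able to decide between these
values, so one case of the question of Alahmadi et al.\ remains.

\begin{quest}
For which $d\geq5$ does $Q_d$ have a $4$-regular spanning PH subgraph?
\end{quest}

The construction in Theorem~\ref{thm:regular} cannot simply be carried out with
layers $Q_2$, because $C_q\sq Q_2$ is not PH for $q\neq4$. Moreover, the first
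step in the proof of Theorem~\ref{thm:main} relies on every run of consecutive
layers being PH. A $4$-regular example would need a different supply of blocks.

A second direction is suggested by Theorem~\ref{thm:GZ}. While $C_4\sq C_4$ is
the only PH product of two cycles, Corollary~\ref{cor:prisms} and
Theorem~\ref{thm:prism} show that $C_4\sq C_4\sq C_q=Q_4\sq C_q$ is PH for
every $q\geq3$. It is natural to ask whether the factors $C_4$ are needed here.

\begin{quest}
Is every Cartesian product of three even cycles PH?
\end{quest}

\end{document}
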